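\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{On K3 surfaces associated to reductions of cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \A {\mathcal A}
\newcommand \M {\mathcal M}
\newcommand \cZ {\mathcal Z}
\newcommand \cC {\mathcal C}
\renewcommand \O {\mathcal O}
\newcommand \Q {\mathbb Q}
\newcommand \R {\mathbb R}
\newcommand \Z {\mathbb Z}
\newcommand \p {\mathfrak p}
\DeclareMathOperator \Hilb {Hilb}
\DeclareMathOperator \Nm {Nm}
\DeclareMathOperator \ord {ord}
\newcommand \Knum {K_\mathrm{num}}
\renewcommand \phi \varphi
\renewcommand \epsilon \varepsilon
\renewcommand \labelenumi {(\alph{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmone}{Theorem \ref{cubics}}
\newtheorem*{thmtwo}{Theorem \ref{sparse}}

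\begin{document}

\begin{abstract}
We show that every smooth cubic fourfold over a number field acquires an associated K3 surface modulo infinitely many primes. In fact infinitely many of its reductions lift to cubics whose variety of lines is birational to $\Hilb^2(\text{K3})$. This follows from a theorem on exceptional reductions in orthogonal Shimura varieties, in which the special divisors may be drawn from a prescribed and extremely sparse sequence.
\end{abstract}

\maketitle

A smooth cubic fourfold $X$ over a number field can gain algebraic cycles when it is reduced modulo a prime. Does it gain an associated K3 surface for infinitely many primes? In this note we show that it always does, with no hypothesis on its algebraic cycles, its monodromy, or its places of bad reduction.

We begin by saying what the question means. Let $\A_X = \langle \O_X, \O_X(1), \O_X(2) \rangle^\perp$ be Kuznetsov's component of the derived category \cite{kuznetsov}, and let $\Knum(\A_X)$ be its numerical Grothendieck group, equipped with the Euler pairing $\chi$. Over $\mathbb C$, Addington and Thomas \cite[Thm.~3.1]{at} showed that $X$ has an associated K3 surface in Hassett's sense \cite{hassett} exactly when
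\begin{equation} \label{hyperbolic} \tag{$*$}
\Knum(\A_X) \text{ contains a hyperbolic plane.}
\end{equation}
We take \eqref{hyperbolic} as the definition over any algebraically closed field. We write $X \in \cC_d$ if $X$ is a complex cubic whose lattice of integral $(2,2)$-classes has a primitive rank-2 sublattice of discriminant $d$ containing the square $h^2$ of the hyperplane class.

\begin{thm} \label{cubics}
Let $X$ be a smooth cubic fourfold over a number field $K$. There are infinitely many primes $\p$ of good reduction for which the following hold:
\begin{enumerate}
\item The geometric reduction $X_\p$ satisfies \eqref{hyperbolic}.
\item $X_\p$ is also the reduction of a smooth cubic $X'$ over $\bar\Q$ whose variety of lines is birational to the Hilbert square of a K3 surface.
\item One can take $X' \in \cC_d$ with $d = 42 \cdot 49^k$ for some $k \ge 0$.
\end{enumerate}
\end{thm}

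Frei, Hassett, and V\'arilly-Alvarado \cite{fhva} began the study of such questions. They showed that under a Hodge-theoretic hypothesis a Brauer class on a K3 surface vanishes modulo many primes, and deduced that certain cubics have many rational reductions. Maulik and Tayou \cite{mt} proved vanishing at infinitely many primes under different hypotheses. These results concern cubics that already have a twisted K3 surface in characteristic zero, whereas there are cubics over $\Q$ that lie in no $\cC_d$ at all \cite{aa}. For the latter, the work of Shankar, Shankar, Tang, and Tayou \cite{sstt}, extended to bad reduction by Tayou \cite{tayou}, gives infinitely many reductions with an extra class whose self-intersection is prescribed up to squares. This is the right kind of condition for a twisted K3 surface \cite{huybrechts}. It does not give \eqref{hyperbolic}, because the uncontrolled square factor may contain primes congruent to $2$ modulo $3$.

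We overcome this by prescribing the self-intersection much more tightly. Let $(L,Q)$ be a maximal lattice of signature $(b,2)$ with $b \ge 3$, let $\M$ be the integral model of its GSpin Shimura variety, and let $\cZ(m) \to \M$ be the special divisors \cite[\S4]{aghm}. A point $y \in \M(K)$ has a reduction $y_\p$ in $\M$ for all but finitely many $\p$.

\begin{thm} \label{sparse}
Let $1 < m_1 < m_2 < \dotsb$ be integers such that $\log m_{j+1} / \log m_j$ is bounded, and let $y \in \M(K)$. Then there are infinitely many primes $\p$ such that $y_\p$ lies on $\cZ(m_j)$ for some $j$.
\end{thm}

\noindent In \cite{sstt,tayou} this is proved for $m_j = Dj^2$, when $y$ lies on no special divisor. We will use a geometric progression, although even $m_j = 2^{2^j}$ is allowed. It also matters to us that $y$ may lie on special divisors outside the sequence.

Like those papers, we follow the strategy of Charles \cite{charles}: the total intersection of $y$ with $\cZ(m)$ is known, and one shows that finitely many places cannot account for it. We take the global estimate and the description of the local terms from \cite{sstt,tayou}, and as in \cite{sstt} we use the circle method to count the branches of $\cZ(m)$ that pass moderately close to $y$. The new step concerns the branches that pass extremely close, which were previously controlled by averaging over many $m$. We use instead a gap principle, of a kind familiar in Diophantine approximation, to find a single $m$ for which there are none.

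Theorem \ref{cubics} does not assert that $X_\p$ is rational, nor that the K3 surface in (b) has good reduction. Even over $\mathbb C$, where rationality forces the rational Hodge structure of $X$ to come from a K3 surface \cite{guere}, a recent preprint \cite{openai} gives irrational cubics satisfying \eqref{hyperbolic}.

\subsection*{Outline}
In \S\ref{heights} we recall the global estimate, and put the finite and infinite places on the same footing. In \S\ref{local} we bound the contribution of one place, assuming that no branch of $\cZ(m)$ is extremely close to $y$, and prove the gap principle. We deduce Theorems \ref{cubics} and \ref{sparse} in \S\ref{proofs}.

\subsection*{Convention}
Quadratic forms $Q$ are integer-valued, with $Q(\lambda) = \frac12(\lambda,\lambda)$. A point \emph{lies on} $\cZ(m)$ if a geometric point above it is in the image of $\cZ(m)$. Constants may depend on $L$, $y$, and the place under discussion, but never on $m$.

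\section{Local intersections with special divisors} \label{heights}

Fix $y \in \M(K)$, and let $r = b+2$ be the rank of $L$. Both theorems allow us to replace $K$ with a finite extension. We call a positive integer $m$ \emph{proper} if $y$ does not lie on $\cZ(m)$. For each place $v$ of $K$ we will have a lattice $\Lambda_v$, a finite set $R_v(m) \subset \Lambda_v$, and a function $\delta_v \ge 0$ on $R_v(m)$, and we put
\[ I_v(m) = \sum_{\lambda \in R_v(m)} \delta_v(\lambda). \]

If $v$ is infinite, then the corresponding complex point of $\M$ is represented by a negative definite plane in $L \otimes \R$. Let $\Lambda_v = L$, let $\phi_v$ be the orthogonal projection onto this plane, and let $\|z\| = |Q(z)|^{1/2}$ for $z$ in the plane. Define
\[ R_v(m) = \{ \lambda \in L : Q(\lambda) = m,\ \|\phi_v(\lambda)\| \le \sqrt m \}, \qquad
\delta_v(\lambda) = \log \frac{\sqrt m}{\|\phi_v(\lambda)\|}. \]

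If $v = \p$ is finite, let $\O_v$ be the ring of integers in the completed maximal unramified extension of $K_v$. We will have a chain of positive definite lattices $\Lambda_v = \Lambda_{v,1} \supset \Lambda_{v,2} \supset \dotsb$ of rank at most $r$, and we define
\[ R_v(m) = \{ \lambda \in \Lambda_v : Q(\lambda) = m \}, \qquad
\delta_v(\lambda) = \sup \{ n : \lambda \in \Lambda_{v,n} \}. \]
When $y$ has a reduction in $\M$, the lattice $\Lambda_{v,n}$ consists of the special endomorphisms of the Kuga--Satake abelian scheme over $\O_v/\p^n$.

\begin{thm}[Shankar, Shankar, Tang, Tayou {\cite[\S\S3, 5, 7]{sstt}}; Tayou {\cite[\S\S3--5]{tayou}}] \label{input}
After a finite extension of $K$, there are such chains at all finite places, with the following properties:
\begin{enumerate}
\item If $y$ has a reduction in $\M$ at $v = \p$, then $R_v(m)$ is non-empty if and only if $y_\p$ lies on $\cZ(m)$.
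\item For each finite $v = \p$ there are an integer $n_v$ and a homomorphism $\phi_v$ from $\Lambda_{v,n_v}$ to a finite free $\O_v$-module such that for $n \ge n_v$,
\[ \Lambda_{v,n} = \{ \lambda \in \Lambda_{v,n_v} : \phi_v(\lambda) \equiv 0 \bmod \p^n \}. \]
\item If $m$ is proper then every $I_v(m)$ is finite, and as $m \to \infty$ through proper integers we have
\[ \sum_{v \mid \infty} I_v(m) + \sum_{v \nmid \infty} I_v(m) \log \Nm(v) \asymp m^{b/2} \log m. \]
\end{enumerate}
\end{thm}

Since this collects several statements from the two papers, let us say how they fit together. The height of $y$ with respect to the arithmetic divisor attached to $\cZ(m)$ is $O(m^{b/2})$. This comes from the modularity theorem of Howard and Madapusi Pera \cite{hm}, with the boundary terms treated in \cite{tayou}. For proper $m$ the height is a sum of local terms. At a finite place the term is an intersection multiplicity, which is $I_v(m)$ up to normalization. At an infinite place it is the value of a Green function, which up to normalization is
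\[ I_v(m) - c(m) \log m + o(m^{b/2} \log m), \qquad 0 < c(m) \asymp m^{b/2}. \]
Adding these gives (c).

The map $\phi_v$ in (b) is the Grothendieck--Messing obstruction to lifting an endomorphism. At the finitely many places where $y$ reduces to the toroidal boundary, $\Lambda_{v,n}$ is instead the kernel of a homomorphism to the $\O_v/\p^n$-points of $\mathbb G_m$ or of an elliptic curve, and $\phi_v$ is given by the formal logarithm.

Both papers have the standing assumption that every $m$ is proper. They need this for their Diophantine estimates, which we do not quote. In the statements above it serves only to make the intersection with the one divisor $\cZ(m)$ finite.

To treat all places at once, put $\Gamma_v = L$ and $n_v = 0$ if $v$ is infinite. If $v = \p$ is finite, put $\Gamma_v = \Lambda_{v,n_v}$, and let $\|z\| = \exp(-\ord_\p z)$ on the target of $\phi_v$. Fix a basis of $\Gamma_v$, and let $|\lambda|$ be the largest absolute value of a coordinate of $\lambda$. Then every $\lambda \in R_v(m)$ with $\delta_v(\lambda) \ge n_v$ lies in $\Gamma_v$ and satisfies
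\begin{equation} \label{sizes}
|\lambda| = O(\sqrt m), \qquad e^{-\delta_v(\lambda)} \le \|\phi_v(\lambda)\| \le \sqrt m\, e^{-\delta_v(\lambda)}.
\end{equation}
At an infinite place the first bound holds because the positive definite form $Q + 2\|\phi_v\|^2$ is at most $3m$ on $R_v(m)$.

\begin{lem} \label{cramer}
For each $v$ there is a constant $C$ with the following property. Let $H \ge 2$, and let $\lambda_0, \dotsc, \lambda_k \in \Gamma_v$ satisfy $|\lambda_i| \le H$. If $\lambda_0$ is in the $\Q$-span of the others, then
\[ \|\phi_v(\lambda_0)\| \le H^C \max_{i \ge 1} \|\phi_v(\lambda_i)\|. \]
\end{lem}
\begin{proof}
After discarding some vectors we may suppose that $\lambda_1, \dotsc, \lambda_k$ are independent, so $k \le r$. Cramer's rule gives a relation $a_0 \lambda_0 = a_1 \lambda_1 + \dotsb + a_k \lambda_k$ in which the $a_i$ are integers of absolute value at most $r!\,H^r$, and $a_0 \ne 0$. Apply $\phi_v$. If $v$ is infinite, use the triangle inequality and $|a_0| \ge 1$. If $v = \p$ is finite, use the ultrametric inequality and $\ord_\p a_0 \le [K:\Q] \log_2 |a_0|$.
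\end{proof}

\section{The contribution of finitely many places} \label{local}

Let $N_v(m,t)$ be the number of $\lambda \in R_v(m)$ with $\delta_v(\lambda) \ge t$, so that
\begin{equation} \label{layers}
I_v(m) = \int_0^\infty N_v(m,t)\,dt.
\end{equation}

We will need two counting results for a non-degenerate lattice $(\Gamma,Q)$ of rank $r = b+2 \ge 5$. The first is Heath-Brown's form of the circle method \cite[Thm.~4]{hb}: for a smooth, compactly supported function $f$ on $\Gamma \otimes \R$,
\begin{equation} \label{circle}
\sum_{\lambda \in \Gamma,\ Q(\lambda) = m} f(\lambda/\sqrt m)
= \sigma_\infty(f) \Bigl( \prod_\ell \sigma_\ell(m) \Bigr) m^{b/2} + o(m^{b/2}).
\end{equation}
Here $\sigma_\infty(f)$ is the integral of $f$ over the quadric $Q=1$ against the Leray measure, and $\sigma_\ell(m)$ is the $\ell$-adic density of solutions. Because $r \ge 5$, the product of the $\sigma_\ell(m)$ over any set of primes is bounded independently of $m$.

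The second is Pila's bound \cite{pila}: a geometrically irreducible affine variety of dimension $b$ and degree 2 in $\mathbb A^r$ has $O(H^{b-1/2+\epsilon})$ integer points with coordinates at most $H$ in absolute value, with a constant depending only on $r$ and $\epsilon$. The restriction of $Q$ to a hyperplane $W \subset \Gamma \otimes \Q$ has rank at least $b \ge 3$, so the quadric $Q=m$ in $W$ is geometrically irreducible. Taking $H = O(\sqrt m)$, and noting that $\frac29 < \frac14$, we find that
\begin{equation} \label{hyperplane}
\#\{ \lambda \in \Gamma \cap W : Q(\lambda) = m,\ |\lambda| \le H \} = O(m^{b/2 - 2/9}),
\end{equation}
uniformly in $W$.

\begin{lem} \label{counts}
Fix a place $v$, and let $m$ run through proper integers.
\begin{enumerate}
\item $N_v(m,0) = O(m^{b/2})$.
\item For every $\epsilon > 0$ there is a $t$ such that $N_v(m,t) \le \epsilon m^{b/2}$ for all large $m$.
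\item There is a constant $C$ such that $N_v(m, C \log m) = O(m^{b/2-2/9})$.
\end{enumerate}
\end{lem}
\begin{proof}
First we dispose of some degenerate cases, which occur only at finite places. If $\Lambda_v$ has rank less than $r$, enlarge it to a positive definite lattice of rank $r$; then all three statements follow from \eqref{hyperplane}. If $\Lambda_v$ has rank $r$, as it does at the infinite places, then (a) follows from \eqref{circle}. If $\Gamma_v$ has rank less than $r$, then (b) and (c) again follow from \eqref{hyperplane}. If $\phi_v = 0$, then $\delta_v$ is infinite on $\Gamma_v$, so $N_v(m,n_v) = 0$ because $I_v(m)$ is finite. It remains to prove (b) and (c) when $\Gamma_v$ has rank $r$ and $\phi_v \ne 0$.

\smallskip
(b), $v$ infinite: We are counting those $\lambda$ for which $\lambda/\sqrt m$ lies in
\[ \Omega_t = \{ x \in L \otimes \R : Q(x) = 1,\ \|\phi_v(x)\| \le e^{-t} \}. \]
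These sets are compact, and they decrease to a submanifold of codimension 2 in the quadric. So for large $t$ we can find an $f \ge 0$ with $f \ge 1$ on $\Omega_t$ and with $\sigma_\infty(f)$ as small as we like. Now apply \eqref{circle}.

\smallskip
(b), $v$ finite: Let $p$ be the residue characteristic. For $n \ge n_v$, Theorem \ref{input}(b) shows that the index of $\Lambda_{v,n}$ in $\Gamma_v$ is a power of $p$. Let $B_n = \Lambda_{v,n} \otimes \Z_p$, and let $\mu$ be the Haar measure on $\Gamma_v \otimes \Q_p$ that gives $\Gamma_v \otimes \Z_p$ mass 1. The $B_n$ decrease to the kernel of the $\Z_p$-linear extension of $\phi_v$. This lies in a proper subspace, so $\mu(B_n) \to 0$.

Apply \eqref{circle} to $\Lambda_{v,n}$, with $f=1$ on the ellipsoid $Q=1$. The densities at $\ell \ne p$ are those of $\Gamma_v$, and the real density is that of $\Gamma_v$ multiplied by $\mu(B_n)$. Thus for fixed $n$,
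\[ N_v(m,n) \le C_1\, \beta_n(m)\, m^{b/2} + o(m^{b/2}), \]
where $C_1$ is independent of $n$ and
\[ \beta_n(m) = \lim_{k \to \infty} p^k \mu \{ x \in B_n : Q(x) \equiv m \bmod p^k \}. \]
It is enough to show that $\beta_n(m) \to 0$ as $n \to \infty$, uniformly in $m$.

Let $\psi$ be an additive character of $\Q_p$ with kernel $\Z_p$, and consider the Gauss integral $G_n(s) = \int_{B_n} \psi(sQ(x))\,d\mu(x)$. The $k^\text{th}$ term in the limit above is $\int_{p^{-k}\Z_p} \psi(-sm) G_n(s)\,ds$, so
\[ \beta_n(m) \le \int_{\Q_p} |G_n(s)|\,ds. \]
Clearly $|G_n(s)| \le \mu(B_n)$. On the other hand,
\[ |G_n(s)|^2 = \int_{B_n} \psi(sQ(z)) \int_{B_n} \psi\bigl(s\,(x,z)\bigr)\,d\mu(x)\,d\mu(z), \]
and the inner integral vanishes unless $sz$ is in the dual lattice $B_n^\vee$. Hence $|G_n(s)|^2 \le \mu(B_n)\mu(B_n^\vee)\,|s|_p^{-r}$, and the product $\mu(B_n)\mu(B_n^\vee)$ does not depend on $n$. So
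\[ \beta_n(m) \le \int_{\Q_p} \min\bigl( \mu(B_n),\ C_2 |s|_p^{-r/2} \bigr)\,ds, \]
which is independent of $m$ and tends to zero by dominated convergence.

\smallskip
(c): Fix $\lambda_0 \in \Gamma_v$ with $\phi_v(\lambda_0) \ne 0$. Suppose that $m$ is large and that the vectors counted by $N_v(m, C \log m)$ span $\Gamma_v \otimes \Q$. Then \eqref{sizes} and Lemma \ref{cramer} give $\|\phi_v(\lambda_0)\| \le m^{C_3 - C}$, with $C_3$ independent of $C$. If we take $C = C_3+1$, this fails for large $m$. So these vectors lie in a hyperplane, and we conclude by \eqref{hyperplane}.
\end{proof}

We say that a proper integer $m$ is \emph{shallow} at $v$ if $\delta_v(\lambda) \le m^{1/5}$ for all $\lambda \in R_v(m)$.

\begin{prop} \label{shallow}
We have $I_v(m) = o(m^{b/2} \log m)$ as $m \to \infty$ through integers that are shallow at $v$.
\end{prop}
\begin{proof}
Given $\epsilon > 0$, take $t$ and $C$ as in Lemma \ref{counts}. The integrand in \eqref{layers} is non-increasing and vanishes beyond $m^{1/5}$. Breaking the integral at $t$ and at $C \log m$, we get
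\[ I_v(m) \le t \cdot O(m^{b/2}) + \epsilon C m^{b/2} \log m + m^{1/5} \cdot O(m^{b/2-2/9}) \]
for large $m$. The first and last terms are $O(m^{b/2})$, and $C$ does not depend on $\epsilon$.
\end{proof}

Next we show that shallow integers exist. The idea is that vectors which violate shallowness at widely separated scales must be linearly independent, and there is only room for $r$ of them at each place.

\begin{prop} \label{gap}
Let $(m_j)$ be a sequence as in Theorem \ref{sparse} whose terms are all proper, and let $\Sigma$ be a finite set of places. Then infinitely many $m_j$ are shallow at every $v \in \Sigma$.
\end{prop}
\begin{proof}
Suppose that every sufficiently large term fails to be shallow at some place in $\Sigma$. Choose $\kappa$ such that $m_{j+1} \le m_j^\kappa$ for all $j$; then for $x \ge m_1$, the interval $[x,x^\kappa]$ contains a term. Let $s = r\,|\Sigma|$. Starting from an arbitrarily large term $q_0$, we can therefore choose terms $q_1, \dotsc, q_s$ with
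\begin{equation} \label{scales}
q_i^{5b} \le q_{i+1} \le q_i^{5b\kappa}.
\end{equation}

By the pigeonhole principle there are a place $v \in \Sigma$ and a set $J$ of $r+1$ indices such that for each $i \in J$ there is a $\lambda_i \in R_v(q_i)$ with $\delta_v(\lambda_i) > q_i^{1/5}$. Since $q_0$ is large, these vectors lie in $\Gamma_v$. They are non-zero, and they are linearly dependent because $\Gamma_v$ has rank at most $r$. Let $i$ be the smallest index that occurs in a non-trivial relation, so $\lambda_i$ is in the span of the $\lambda_k$ with $k \in J$ and $k > i$. Write $q = q_i$.

By \eqref{scales} we have $q^{5b} \le q_k \le q^{C_4}$ for $k > i$, where $C_4 = (5b\kappa)^s$. So \eqref{sizes} shows that $|\lambda_i|$ and the $|\lambda_k|$ are at most $q^{C_4}$, and that
\[ \|\phi_v(\lambda_k)\| \le \sqrt{q_k}\, \exp(-q_k^{1/5}) \le q^{C_4} \exp(-q^b). \]
Now \eqref{sizes} and Lemma \ref{cramer} give
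\[ e^{-\delta_v(\lambda_i)} \le \|\phi_v(\lambda_i)\| \le q^{C_5} \exp(-q^b), \]
with $C_5$ independent of $q_0$. Hence
\[ I_v(q) \ge \delta_v(\lambda_i) \ge q^b - C_5 \log q. \]
But every term in Theorem \ref{input}(c) is non-negative, so $I_v(q) = O(q^{b/2} \log q)$. For large $q_0$ this is a contradiction.
\end{proof}

\section{Proofs of Theorems 1 and 2} \label{proofs}

\begin{thmtwo}
Let $1 < m_1 < m_2 < \dotsb$ be integers such that $\log m_{j+1} / \log m_j$ is bounded, and let $y \in \M(K)$. Then there are infinitely many primes $\p$ such that $y_\p$ lies on $\cZ(m_j)$ for some $j$.
\end{thmtwo}
\begin{proof}
If $y$ lies on some $\cZ(m_j)$ then so do almost all of its reductions, so we may assume that every $m_j$ is proper. Suppose that there are only finitely many primes as in the statement. Let $\Sigma$ consist of these primes, the primes where $y$ has no reduction in $\M$, and the infinite places. By Theorem \ref{input}(a) we have $I_v(m_j) = 0$ for all $j$ and all $v \notin \Sigma$. By Propositions \ref{shallow} and \ref{gap}, there is an infinite subsequence along which $I_v(m_j) = o(m_j^{b/2} \log m_j)$ for every $v \in \Sigma$. This contradicts the lower bound in Theorem \ref{input}(c).
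\end{proof}

To pass to cubic fourfolds we use a criterion of Addington \cite[Thm.~2 and its proof]{addington}, which comes from identifying the Mukai lattice of $\A_X$ with Markman's extension of the second cohomology of the variety of lines. Let $\ell \in \Knum(\A_X)$ be the projection of the class of $\O_{\mathbb P^1}(1)$ on a line in $X$, so $\chi(\ell,\ell) = -2$. For a smooth complex cubic fourfold $X$, the following three conditions are equivalent:
\begin{itemize}
\item The variety of lines is birational to the Hilbert square of a K3 surface.
\item Some $w \in \Knum(\A_X)$ has $\chi(\ell,w) = 1$ and $\chi(w,w) = 0$.
\item $X \in \cC_d$ for some $d$ such that
\begin{equation} \label{pell}
d a^2 = 2n^2+2n+2
\end{equation}
has a solution in integers.
\end{itemize}
So we want a sequence of discriminants for which \eqref{pell} can be solved.

\begin{lem} \label{fortytwo}
Equation \eqref{pell} has a solution when $d = 42 \cdot 49^k$, for any $k \ge 0$.
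\end{lem}
\begin{proof}
We construct elements $\alpha_k = x_k + z_k \sqrt{21} \in \Z[\sqrt{21}]$ of norm $-3$ such that $2 \cdot 7^k$ divides $z_k$. Start with $\alpha_0 = 9 + 2\sqrt{21}$, and put $\alpha_{k+1} = \alpha_k^7/27$. This again has norm $-3$. The equation $x_k^2 - 21 z_k^2 = -3$ forces $3 \mid x_k$, so $\alpha_k^2/3$ lies in $\Z[\sqrt{21}]$, and hence so does $\alpha_{k+1}$. Finally,
\[ 27 z_{k+1} = 7 x_k^6 z_k + 35 \cdot 21\, x_k^4 z_k^3 + 21^3 x_k^2 z_k^5 + 21^3 z_k^7 \]
is divisible by $7z_k$, so $2 \cdot 7^{k+1}$ divides $z_{k+1}$.

Since $z_k$ is even, $x_k$ is odd. Writing $x_k = 2n+1$ and $z_k = 2 \cdot 7^k a$ turns the norm equation into \eqref{pell}.
\end{proof}

\begin{thmone}
Let $X$ be a smooth cubic fourfold over a number field $K$. There are infinitely many primes $\p$ of good reduction for which the following hold:
\begin{enumerate}
\item The geometric reduction $X_\p$ satisfies \eqref{hyperbolic}.
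\item $X_\p$ is also the reduction of a smooth cubic $X'$ over $\bar\Q$ whose variety of lines is birational to the Hilbert square of a K3 surface.
\item One can take $X' \in \cC_d$ with $d = 42 \cdot 49^k$ for some $k \ge 0$.
\end{enumerate}
\end{thmone}
\begin{proof}
Let $L$ be the primitive middle cohomology of a complex cubic fourfold. It is an even lattice of signature $(20,2)$ and discriminant 3, hence is maximal. By Madapusi Pera \cite[\S5]{mp}, the moduli stack of smooth cubic fourfolds over $\Z[1/6]$ has a finite \'etale cover $\tilde\cC$ on which the period map is an \'etale morphism $\tilde\cC \to \M$. The complex points of
\[ \tilde\cZ(m) := \tilde\cC \times_\M \cZ(m) \]
correspond to cubics with an integral $(2,2)$-class that is orthogonal to $h^2$ and has self-intersection $2m$. Moreover $\cZ(m)$ is flat over $\Z[1/6]$ by \cite[\S4.5]{aghm}, so $\tilde\cZ(m)$ is as well.

After enlarging $K$, lift $X$ to a point of $\tilde\cC(K)$, and let $y \in \M(K)$ be its image. Apply Theorem \ref{sparse} with $m_j = 7^{2j+1}$. Discarding finitely many primes, we get infinitely many $\p$ for which $X_\p$ is smooth and underlies a geometric point of some $\tilde\cZ(m_j)$.

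\smallskip
(c): Because $\tilde\cZ(m_j)$ is flat and of finite type over $\Z[1/6]$, this point is the reduction of a point over $\bar\Q$. Let $X'$ be the corresponding cubic. Its distinguished class spans, together with $h^2$, a lattice of discriminant $3 \cdot 2m_j = 42 \cdot 49^j$. Saturating divides the discriminant by a square, and 42 is square-free. So $X' \in \cC_d$ with $d = 42 \cdot 49^k$ for some $0 \le k \le j$.

\smallskip
(b): This follows from (c), Lemma \ref{fortytwo}, and Addington's criterion.

\smallskip
(a): The same criterion gives classes $\ell, w \in \Knum(\A_{X'})$ on which the Euler pairing is $\left( \begin{smallmatrix} -2 & 1 \\ 1 & 0 \end{smallmatrix} \right)$, so $w$ and $\ell+w$ span a hyperbolic plane. Numerical $K$-theory does not change under extension of algebraically closed fields, so we can represent them by classes in $K_0(X')$ defined over a number field. The specialization map $K_0(X') \to K_0(X_\p)$ preserves the Euler pairing and the classes $[\O(i)]$. It therefore preserves $K_0(\A)$, which is the subgroup of $K_0$ cut out by $\chi(\O(i),-) = 0$ for $i = 0,1,2$. The images of our two classes have the same non-degenerate Gram matrix, so they span a hyperbolic plane in $\Knum(\A_{X_\p})$.
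\end{proof}

\end{document}
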